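\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathcal M}}
\newcommand{\one}{{\bf 1}}
\newcommand{\sq}[1]{\left\|#1\right\|_{\mathcal H}}
\newcommand{\mb}{\medskip\noindent}

\title{A short proof of the $T(1)$-Theorem associated with a semigroup of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Bernicot's $T(1)$-theorem for operators adapted to a semigroup $(e^{-tL})_{t>0}$ on a doubling Riemannian manifold. Since the semigroup is analytic, the off-diagonal assumptions of that theorem propagate to the diagonal, up to a small multiple of $\|T\|$ which can be absorbed. The resulting proof needs no theory of the space $BMO_L$, no Sobolev inequality and no self-improvement of the Poincar\'e inequality. It also gives more: the off-diagonal constant alone controls $\|T\|$, so the weak boundedness property and the conditions on $T(1)$ and $T^*(1)$ can be dropped.
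\end{abstract}

\mb {\bf Key-words:} $T(1)$-theorem; analytic semigroups; off-diagonal estimates.

\mb {\bf MSC:} 42B20; 42B25; 47D03.

\tableofcontents

\section{Introduction}

By the theorem of G. David and J.-L. Journ\'e \cite{DJ}, the $L^2$-boundedness of a singular integral operator $T$ on $\R^n$ reduces to a weak boundedness property and the two conditions $T(1),T^*(1)\in BMO$. Short proofs were found by R. Coifman and Y. Meyer \cite{CM} and by E. Fabes, I. Mitrea and M. Mitrea \cite{FMM}. E. Stein \cite[Chapter VII]{St} gives an equivalent formulation in which $T$ and $T^*$ are tested on bump functions.

\mb When the Laplacian is replaced by a rougher operator $L$ of order $m$, the natural substitute for $BMO$ is the space $BMO_L$ of X. T. Duong and L. Yan \cite{DY}. F. Bernicot \cite{B} proved a $T(1)$-theorem in this setting. In place of kernel estimates, he assumes that $(sL)^\kappa e^{-sL}T$ and $(sL^*)^\kappa e^{-sL^*}T^*$ decay between separated balls of radius $s^{1/m}$, which is Assumption (\ref{off}) below. For an operator $T$ which satisfies this assumption, is weakly continuous on $L^2$ and has a suitable weak boundedness property, his result \cite[Theorem 3.3]{B} has two parts.
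\begin{itemize}
\item If $T(1)\in BMO_L$ and $T^*(1)\in BMO_{L^*}$, then $\|T\|_{L^2\to L^2}$ is controlled by these two norms and the constants in the assumptions. (A weakly continuous operator is bounded, so the content of this statement is the estimate.)
\item Conversely, if $\kappa=1$ and $T$ is bounded, then $T(1)\in BMO_L$ and $T^*(1)\in BMO_{L^*}$.
\end{itemize}

The proof in \cite{B} goes through a Sobolev inequality for the resolvent of $L$, the Keith--Zhong theorem \cite{KZ}, and the Carleson measure property of $BMO_L$, which depends on the John--Nirenberg inequality of \cite{DY}. A second proof is due to D. Frey and P. C. Kunstmann \cite[Theorem 4.16]{FK}. They work in a more general framework, without pointwise kernel bounds, and rely on the Hardy and $BMO$ spaces of $L$, the paraproducts of \cite{F}, and composition rules for off-diagonal estimates.

\mb Our purpose is to prove Bernicot's theorem without any of these tools. We obtain it in the following stronger form (see Theorem \ref{main}).

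\begin{thm}
Let $M$ and $L$ satisfy the assumptions of \cite{B}, recalled in Section \ref{sec:pre}. Let $T$ be weakly continuous on $L^2(M)$ and satisfy the off-diagonal estimates (\ref{off}) with constant $C_T$. Then $\|T\|_{L^2\to L^2}\lesssim C_T$. If $\kappa=1$, then also $\|T(1)\|_{BMO_L}+\|T^*(1)\|_{BMO_{L^*}}\lesssim C_T$.
\end{thm}

Here is the idea. Two disjoint balls are far apart at all small times, so (\ref{off}) controls $(sL)^\kappa e^{-sL}T$ between them for small $s$. This operator is holomorphic in $s$ and bounded by a multiple of $\|T\|$. The control therefore extends to larger $s$, at the cost of an error $\varepsilon\|T\|$. What remains is a thin neighborhood of the diagonal, which also costs $\varepsilon\|T\|$ because the heat kernel is bounded. Once the diagonal is included, $T$ is under control on bump functions. The Carleson measure estimate then follows directly, and the classical argument gives $\|T\|\leq C_\varepsilon C_T+C\varepsilon\|T\|$.

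\mb The second half of this scheme is not new. The telescoping identity and the comparison of $\Theta u$ with $\Theta(1)$ times an average of $u$ come from \cite{CM}, and are used in \cite{B,FK}. Our Lemma \ref{lem:principal} is a form of the principal part approximation familiar from the Kato problem (see \cite{AKM}), and testing on bump functions is as in \cite{St}. Lemma \ref{lem:two} is a soft form of the classical two-constants theorem; for other uses of complex analysis in the time variable, see \cite{CS}. We have not seen the propagation to the diagonal, or the redundancy of the hypotheses that it implies, in earlier work. We do not claim to recover the more general results of \cite{FK}.

\section{Preliminaries} \label{sec:pre}

Throughout, $(M,d,\mu)$ is a complete connected Riemannian manifold with $\mu(M)=\infty$. We write $V(x,r):=\mu(B(x,r))$, $r_B$ for the radius of a ball $B$, and $\lambda B$ for the concentric ball of radius $\lambda r_B$. We set
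$$ h_B:=\frac{1}{\mu(B)}\int_B h\,d\mu, \qquad [h]_B:=\left(\frac{1}{\mu(B)}\int_B |h|^2\,d\mu\right)^{1/2}, \qquad \sq{F_r}:=\left(\int_0^\infty\|F_r\|_2^2\,\frac{dr}{r}\right)^{1/2}.$$
The symbol $\|\cdot\|$ is the operator norm on $L^2=L^2(M,\mu)$, and $\one_E$ denotes both the characteristic function of $E$ and multiplication by it; $\one:=\one_M$. An integer $\kappa\geq1$ is fixed. Constants implicit in $\lesssim$ and $\simeq$ depend only on $\kappa$ and on the assumptions on $M$ and $L$ made in this section.

\subsection{The doubling property}

We assume that $\mu$ is doubling, and fix exponents $n,N$ such that, for $\theta\geq1$,
\begin{equation}\label{D}
V(x,\theta r)\lesssim\theta^nV(x,r), \qquad V(y,r)\lesssim\left(1+\frac{d(x,y)}{r}\right)^NV(x,r).
\end{equation}
We need the following standard consequences. The uncentered Hardy--Littlewood maximal operator $\M$ is bounded on $L^2$ (see \cite{CW}). A subset $E$ of a ball of radius $\theta r$ can be covered by $O(\theta^n)$ balls $B_i$ of radius $r$, centered in $E$, such that the $8B_i$ have bounded overlap: take as centers a maximal $r$-separated subset of $E$. By Fubini's theorem, uniformly in $r>0$,
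\begin{equation}\label{fubini}
\int_M[h]_{B(x,r)}^2\,d\mu(x)\simeq\|h\|_2^2 .
\end{equation}
Since $M$ is connected and unbounded, $B(x,3r)\setminus B(x,r)$ contains a ball of radius $r$, so its measure is $\gtrsim V(x,r)$. By iteration, there is $\nu>0$ such that
\begin{equation}\label{RD}
V(x,\rho)\lesssim(\rho/r)^{2\nu}\,V(x,r), \qquad \rho\leq r.
\end{equation}

\begin{lem}[Carleson's embedding]\label{lem:carleson}
Let $\sigma$ be a measure on $M\times(0,\infty)$ with $\sigma(B\times(0,r_B))\leq\Lambda\mu(B)$ for all balls $B$. Then for $f\in L^2$,
$$\int\Big(\inf_{B(x,r)}\M f\Big)^2\,d\sigma(x,r)\lesssim\Lambda\|f\|_2^2 .$$
\end{lem}

\begin{proof}
Fix $\lambda,R>0$ and let $E$ be the set of $(x,r)$ with $r\leq R$ and $B(x,r)\subset\{\M f>\lambda\}$. Vitali's lemma selects disjoint balls $B_i$ from this family such that $E\subset\bigcup_i3B_i\times(0,3r_{B_i})$. Hence $\sigma(E)\lesssim\Lambda\mu(\{\M f>\lambda\})$. Let $R\to\infty$ and integrate against $\lambda\,d\lambda$.
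\end{proof}

\subsection{Poincar\'e inequality}

We assume the inequality $(P_2)$: $[u-u_B]_B\lesssim r_B[\nabla u]_B$ for all balls $B$ and all $u\in W^{1,2}_{loc}$. Comparing the averages over consecutive dilates of $B$, we get
\begin{equation}\label{P}
[u-u_B]_{2^jB}\lesssim r_B\sum_{k=0}^j2^k[\nabla u]_{2^kB}, \qquad j\geq0.
\end{equation}

\subsection{The semigroup}

As in \cite{B}, $L$ is a sectorial operator of angle $\omega<\pi/2$ on $L^2$ with a bounded $H_\infty$-calculus, and it has the following three properties for some $m>0$ and $\delta>1$.
\begin{itemize}
\item For $|\arg z|<\pi/2-\omega$, the operator $e^{-zL}$ has a kernel $a_z$ with
\begin{equation}\label{kernel}
|a_z(x,y)|\lesssim\frac{1}{V(x,|z|^{1/m})}\left(1+\frac{d(x,y)}{|z|^{1/m}}\right)^{-n-2N-\delta}.
\end{equation}
\item $L(\one)=L^*(\one)=0$, that is, $e^{-tL}\one=e^{-tL^*}\one=\one$ for all $t>0$.
\item For every integer $k\geq0$ and every $f\in L^2$,
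\begin{equation}\label{gradient}
\int_0^\infty\big\|t^{1/m}\nabla(tL)^ke^{-tL}f\big\|_2^2\,\frac{dt}{t}\lesssim_k\|f\|_2^2 .
\end{equation}
\end{itemize}
We do not assume (\ref{gradient}) for $L^*$.

\mb We index operators by a length $r>0$ and set
$$ Q_r:=(r^mL)^\kappa e^{-r^mL}, \qquad P_r:=\sum_{k=0}^{2\kappa-1}\frac{(2r^mL)^k}{k!}\,e^{-2r^mL}.$$
Differentiation gives $-r\partial_rP_r=c\,Q_r^2$, where $c=m4^\kappa/(2\kappa-1)!$. Since the semigroup is bounded analytic, these operators are uniformly bounded on $L^2$, and $r\mapsto Q_r$, $r\mapsto Q_r^*$ extend to bounded holomorphic functions on an open sector $\Sigma\supset(0,\infty)$.

Let $S_r$ be any of $Q_r,Q_r^*,P_r,P_r^*$. By (\ref{kernel}), Cauchy's formula and (\ref{D}), its kernel is $\lesssim V(x,r)^{-1}(1+d(x,y)/r)^{-n-\delta}$. Differentiating the conservation property then gives $Q_r\one=Q_r^*\one=0$. Splitting $M$ into annuli gives
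\begin{equation}\label{sup}
\sup_B|S_rh|\lesssim\sum_{j\geq0}2^{-j\delta}\,|h|_{2^jB} \qquad \text{if } r_B=r.
\end{equation}
The right-hand side is $\lesssim\mu(B)^{-1/2}\|h\|_2$. So, by (\ref{RD}) and duality, every ball $b$ of radius $\rho\leq r$ satisfies
\begin{equation}\label{small}
\|\one_bS_r\|+\|S_r\one_b\|\lesssim(\rho/r)^\nu .
\end{equation}
In particular $P_r\to0$ strongly as $r\to\infty$, while $P_r\to1$ strongly as $r\to0$. Thus
\begin{equation}\label{calderon}
1-P_r=c\int_0^rQ_t^2\,\frac{dt}{t}, \qquad P_r=c\int_r^\infty Q_t^2\,\frac{dt}{t},
\end{equation}
as strongly convergent integrals. The same holds for the adjoints. Finally, we have
\begin{equation}\label{quadratic}
\sq{Q_rf}+\sq{Q_r^*f}+\sq{r\nabla P_rf}\lesssim\|f\|_2, \qquad \|\nabla P_rf\|_2\lesssim r^{-1}\|f\|_2 .
\end{equation}
The bounds for $Q_r$ and $Q_r^*$ are McIntosh's quadratic estimates for operators with a bounded $H_\infty$-calculus \cite{Mc}, and the third bound is (\ref{gradient}). The last one follows from $\|\nabla P_rf\|_2\leq c\int_r^\infty\|\nabla Q_t^2f\|_2\,\frac{dt}{t}$, the Cauchy--Schwarz inequality and (\ref{gradient}) with $k=2\kappa$.

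\subsection{BMO space}

Only the definition is needed. Let $\mathbb M$ be the class of functions $f\in L^1_{loc}$ such that, for some $o\in M$ and $\beta\in(0,\delta)$,
$$\int_M\frac{|f(x)|\,d\mu(x)}{(1+d(o,x))^{2N+\beta}\,V(o,1+d(o,x))}<\infty .$$
Following \cite{DY}, $BMO_L$ consists of the functions $f\in\mathbb M$ for which
$$\|f\|_{BMO_L}:=\sup_B\frac{1}{\mu(B)}\int_B\big|f-e^{-r_B^mL}f\big|\,d\mu<\infty .$$

\section{The $T(1)$-theorem}

\subsection{Assumptions and statement}

Let $T$ be a linear operator which is weakly continuous from $L^2$ to $L^2$. By the closed graph theorem $\|T\|<\infty$; no bound on this number is assumed. We suppose that for all $r>0$ and all balls $B_1,B_2$ of radius $r$ with $d(B_1,B_2)\geq2r$,
\begin{equation}\label{off}
\|\one_{B_2}Q_rT\one_{B_1}\|+\|\one_{B_2}Q_r^*T^*\one_{B_1}\|\leq C_T\left(1+\frac{d(B_1,B_2)}{r}\right)^{-n-\delta}.
\end{equation}
This is the off-diagonal assumption of \cite{B}, where the stronger decay exponent $n+2N+\delta$ is required.

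Whenever $T(\one)$ and $T^*(\one)$ are mentioned, they are assumed, as in \cite{B}, to be well-defined elements of $\mathbb M$. For $T(\one)$ we take this to mean that, for some $o\in M$ and all $t>0$,
\begin{equation}\label{T1}
(1-e^{-tL})T(\one_{B(o,R)})\xrightarrow[R\to\infty]{}(1-e^{-tL})T(\one)
\end{equation}
in the sense of distributions, and likewise for $T^*(\one)$ with $L^*$. This convention is used only in the second part of the theorem.

\begin{thm}\label{main}
Let $M$ and $L$ be as in Section \ref{sec:pre}, and let $T$ be weakly continuous on $L^2$ and satisfy (\ref{off}).
\begin{itemize}
\item We have $\|T\|\lesssim C_T$.
\item If $\kappa=1$, then $\|T(\one)\|_{BMO_L}+\|T^*(\one)\|_{BMO_{L^*}}\lesssim C_T$.
\end{itemize}
\end{thm}

Both parts of \cite[Theorem 3.3]{B} follow, since that theorem has more hypotheses and allows the bound to depend on more constants.

\begin{rem}
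It may be surprising that no condition on the diagonal is needed. The reason is that $Q_r$ has tails, so (\ref{off}) also sees the values of $Tf$ on the support of $f$. For example, the kernel of $T=\lambda\,\mathrm{Id}$ vanishes off the diagonal, yet the best constant $C_T$ is a nonzero multiple of $|\lambda|$. Thus $C_T$ is not controlled by the Calder\'on--Zygmund constants of a kernel, and (\ref{off}) is closer to Stein's condition on bump functions.
\end{rem}

\subsection{Three lemmas}

\begin{df}
A bounded operator $\Theta$ on $L^2$ is \emph{$K$-local at scale $r$} if, for all balls $B$ of radius $r$ and all $h\in L^2$,
\begin{equation}\label{local}
[\Theta h]_B\leq K\sum_{j\geq0}2^{-j\delta}[h]_{2^jB}.
\end{equation}
\end{df}

Such an operator satisfies $\|\Theta\|\lesssim K$, by (\ref{fubini}) and Minkowski's inequality. For $h\in L^2+L^\infty$, inequality (\ref{local}) shows that $\Theta(h\one_{B(o,R)})$ converges in $L^2_{loc}$ as $R\to\infty$. This extends $\Theta$ and (\ref{local}) to $L^2+L^\infty$. Moreover,
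\begin{equation}\label{tail}
[\Theta h]_{B(x,r)}\lesssim K(r/\rho)^\delta \qquad \text{if } |h|\leq1 \text{ and } h=0 \text{ on } B(x,\rho),
\end{equation}
because only the terms with $2^jr>\rho$ remain in (\ref{local}). By (\ref{sup}), $Q_r$ and $Q_r^*$ are $O(1)$-local at scale $r$, and their extensions are given by their kernels.

\begin{lem}\label{lem:principal}
If $\Theta$ is $K$-local at scale $r$ and $u\in W^{1,2}(M)$, then
$$\|\Theta u\|_2^2\lesssim K^2r^2\|\nabla u\|_2^2+\int_M|u_{B(x,r)}|^2\,[\Theta\one]^2_{B(x,r)}\,d\mu(x).$$
In particular,
\begin{equation}\label{cancel}
\|Q_ru\|_2+\|Q_r^*u\|_2\lesssim r\|\nabla u\|_2 .
\end{equation}
\end{lem}

\begin{proof}
Let $B=B(x,r)$ and write $\Theta u=\Theta(u-u_B)+u_B\Theta\one$. By (\ref{local}) and (\ref{P}),
$$[\Theta u]_B\lesssim Kr\sum_{k\geq0}2^{-k(\delta-1)}[\nabla u]_{2^kB}+|u_B|\,[\Theta\one]_B .$$
Take $L^2$ norms in $x$, using (\ref{fubini}) and $\delta>1$. For (\ref{cancel}), recall that $Q_r\one=Q_r^*\one=0$.
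\end{proof}

The next lemma is the reason why no gradient estimate for $L^*$ is needed.

\begin{lem}\label{lem:adjoint}
For $g\in L^2$ we have $\sq{(P_r^*-P_r)g}\lesssim\|g\|_2$.
\end{lem}

\begin{proof}
Write $P_r^*-P_r=P_r^*(1-P_r)-(1-P_r^*)P_r$. By (\ref{cancel}) and (\ref{quadratic}), we have $\|Q_t^*P_rg\|_2\lesssim t\|\nabla P_rg\|_2$, and hence $\|P_r^*Q_t\|=\|Q_t^*P_r\|\lesssim t/r$. So (\ref{calderon}) gives
$$\|(1-P_r^*)P_rg\|_2\lesssim r\|\nabla P_rg\|_2, \qquad \|P_r^*(1-P_r)g\|_2^2\lesssim\left(\frac1r\int_0^r\|Q_tg\|_2\,dt\right)^2\leq\frac1r\int_0^r\|Q_tg\|_2^2\,dt .$$
Therefore $\sq{(P_r^*-P_r)g}\lesssim\sq{r\nabla P_rg}+\sq{Q_rg}\lesssim\|g\|_2$.
\end{proof}

\begin{lem}\label{lem:two}
For $w\in\Sigma$ and $\varepsilon>0$, there is a constant $C(w,\varepsilon)$ such that every bounded holomorphic function $F$ on $\Sigma$, with values in the bounded operators on $L^2$, satisfies
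$$\|F(w)\|\leq\varepsilon\sup_\Sigma\|F\|+C(w,\varepsilon)\sup_{[1,2]}\|F\|.$$
\end{lem}

\begin{proof}
Passing to $\langle F(z)f,g\rangle$, we may assume that $F$ is scalar. If the claim fails, there are holomorphic functions $F_k$ with $\sup_\Sigma|F_k|=1$ and $|F_k(w)|>\varepsilon+k\sup_{[1,2]}|F_k|$. By Montel's theorem, a subsequence converges to a holomorphic function which vanishes on $[1,2]$ but not at $w$. This is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

{\bf Proof of the first part.} The argument has two steps.

\mb {\bf First step:} Propagation to the diagonal. \\
We show that for every $\eta\in(0,1)$, the operators $Q_rT$ and $Q_r^*T^*$ are $K$-local at scale $r$ for all $r>0$, with
\begin{equation}\label{K}
K\lesssim\eta^\nu\|T\|+C_\eta C_T .
\end{equation}
Here $C_\eta$ does not depend on $T$, and the implicit constant does not depend on $\eta$. The two operators are treated in the same way, so we consider $Q_rT$.

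Let $B$ be a ball of radius $r$, and suppose first that $h\in L^2$ vanishes on $4B$. For $j\geq3$, cover $2^jB\setminus2^{j-1}B$ by $O(2^{jn})$ balls of radius $r$ centered in this annulus. They are at distance at least $2^{j-2}r\geq2r$ from $B$. Cut $h$ into disjointly supported pieces accordingly. Then (\ref{off}) and the Cauchy--Schwarz inequality give
$$\|Q_rTh\|_{L^2(B)}\lesssim C_T\sum_{j\geq3}2^{-j(n+\delta)}\,2^{jn/2}\,\|h\|_{L^2(2^jB)} .$$
By (\ref{D}), this is (\ref{local}) for such $h$, with a constant $O(C_T)$. It also shows that, for every $r>0$ and every ball $B$ of radius $r$,
\begin{equation}\label{far}
\|\one_BQ_rT\one_{M\setminus4B}\|\lesssim C_T .
\end{equation}

To handle functions supported in $4B$, it is enough to bound $\|\one_BQ_rT\|$ by the right-hand side of (\ref{K}). Let $b$ be a ball of radius $\eta r$, and consider the holomorphic function
$$F(z):=\one_b\,Q_{z\eta r}\,T\,\one_{M\setminus8b}, \qquad z\in\Sigma .$$
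We have $\|F(z)\|\lesssim\|T\|$ on $\Sigma$. For $z\in[1,2]$, the ball $zb$ has radius $z\eta r$, contains $b$, and satisfies $4zb\subset8b$. So $\|F(z)\|\lesssim C_T$ on $[1,2]$, by (\ref{far}). Lemma \ref{lem:two} with $w=1/\eta$ and $\varepsilon=\eta^{\nu+n/2}$ yields
$$\|\one_bQ_rT\one_{M\setminus8b}\|\lesssim\eta^{\nu+n/2}\|T\|+C'_\eta C_T .$$
On the other hand, $\|\one_bQ_rT\|\lesssim\eta^\nu\|T\|$ by (\ref{small}). Splitting $h\in L^2$ into its parts inside and outside $8b$, we obtain
$$\|Q_rTh\|_{L^2(b)}\lesssim\eta^\nu\|T\|\,\|h\|_{L^2(8b)}+\big(\eta^{\nu+n/2}\|T\|+C'_\eta C_T\big)\|h\|_2 .$$
Now cover $B$ by $O(\eta^{-n})$ such balls $b$, with the $8b$ having bounded overlap, and sum the squares. We get $\|\one_BQ_rT\|\lesssim\eta^\nu\|T\|+\eta^{-n/2}C'_\eta C_T$, which proves (\ref{K}).

\mb {\bf Second step:} The estimate $\|T\|\lesssim K$. \\
By locality and duality, the four operators $Q_rT$, $Q_r^*T^*$, $TQ_r$, $T^*Q_r^*$ have norm $\lesssim K$.

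Let $B$ be a ball of radius $\rho$. Choose a Lipschitz function $\chi$ with $\one_{2B}\leq\chi\leq\one_{3B}$ and $|\nabla\chi|\leq1/\rho$. Using (\ref{cancel}) for $r\leq3\rho$ and (\ref{small}) for $r\geq3\rho$, we find
$$\|Q_r\chi\|_2\lesssim\min\{r/\rho,(\rho/r)^\nu\}\,\mu(B)^{1/2}.$$
Hence, by (\ref{calderon}),
$$\|T\chi\|_2\leq c\int_0^\infty\|TQ_r\|\,\|Q_r\chi\|_2\,\frac{dr}{r}\lesssim K\mu(B)^{1/2}.$$
In the same way $\|T^*\chi\|_2\lesssim K\mu(B)^{1/2}$.

Let $\Theta_r$ stand for either of the families $Q_rT$ and $Q_r^*T^*$. By (\ref{quadratic}) and these bounds, $\sq{\Theta_r\chi}\lesssim K\mu(B)^{1/2}$. For $x\in B$, the function $\one-\chi$ vanishes on $B(x,\rho)$. So (\ref{fubini}) and (\ref{tail}) give
$$\int_0^\rho\!\!\int_B[\Theta_r\one]^2_{B(x,r)}\,d\mu(x)\,\frac{dr}{r}\lesssim\sq{\Theta_r\chi}^2+K^2\mu(B)\int_0^\rho\Big(\frac r\rho\Big)^{2\delta}\,\frac{dr}{r}\lesssim K^2\mu(B).$$
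Thus Lemma \ref{lem:carleson} applies to $d\sigma:=[\Theta_r\one]^2_{B(x,r)}\,d\mu(x)\frac{dr}{r}$ with $\Lambda\lesssim K^2$. By (\ref{sup}), we have $|(P_rf)_{B(x,r)}|\lesssim\inf_{B(x,r)}\M f$. Lemma \ref{lem:principal} with $u=P_rf$ then yields
$$\sq{\Theta_rP_rf}^2\lesssim K^2\sq{r\nabla P_rf}^2+\int\Big(\inf_{B(x,r)}\M f\Big)^2\,d\sigma\lesssim K^2\|f\|_2^2 .$$
Since $\|\Theta_r\|\lesssim K$, Lemma \ref{lem:adjoint} shows that the same bound holds with $P_r^*$ in place of $P_r$. In particular,
\begin{equation}\label{square}
\sq{Q_rTP_rf}\lesssim K\|f\|_2, \qquad \sq{Q_r^*T^*P_r^*g}\lesssim K\|g\|_2 .
\end{equation}

For $f,g\in L^2$, the quantity $\langle TP_rf,P_r^*g\rangle$ tends to $\langle Tf,g\rangle$ as $r\to0$ and to $0$ as $r\to\infty$. Integrating its derivative gives
$$\langle Tf,g\rangle=c\int_0^\infty\Big(\langle Q_rTP_rf,Q_r^*g\rangle+\langle Q_rf,Q_r^*T^*P_r^*g\rangle\Big)\,\frac{dr}{r}.$$
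The Cauchy--Schwarz inequality, (\ref{quadratic}) and (\ref{square}) now give $\|T\|\lesssim K$.

\mb Together with (\ref{K}), this shows that $\|T\|\leq C\eta^\nu\|T\|+CC_\eta C_T$, where $C$ is independent of $\eta$ and $T$. Choose $\eta$ with $C\eta^\nu\leq1/2$. Since $\|T\|$ is finite, we conclude that $\|T\|\lesssim C_T$. For this $\eta$ we also have $K\lesssim C_T$. \qed

\bigskip\noindent
{\bf Proof of the second part.} Let $\kappa=1$, let $B$ be a ball of radius $\rho$, and let $h\in L^2$ with $|h|\leq1$. Set $h_1:=h\one_{3B}$ and $h_2:=h-h_1$. The first part gives $[(1-e^{-\rho^mL})Th_1]_B\lesssim C_T$.

For $x\in2B$, the function $h_2$ vanishes on $B(x,\rho)$. Let $r<\rho$. By (\ref{fubini}) applied to $\one_BQ_rTh_2$, and by (\ref{tail}),
$$\|Q_rTh_2\|_{L^2(B)}^2\lesssim\int_{2B}[Q_rTh_2]^2_{B(x,r)}\,d\mu(x)\lesssim C_T^2\,(r/\rho)^{2\delta}\mu(B).$$
Since $1-e^{-\rho^mL}=m\int_0^\rho Q_r\,\frac{dr}{r}$, it follows that $[(1-e^{-\rho^mL})Th_2]_B\lesssim C_T$. Hence
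$$[(1-e^{-\rho^mL})Th]_B\lesssim C_T .$$
Take $h=\one_{B(o,R)}$, pair with test functions supported in $B$, and let $R\to\infty$. By (\ref{T1}), the same bound holds for $h=\one$, so $\|T(\one)\|_{BMO_L}\lesssim C_T$. The argument for $T^*$ and $L^*$ is identical. \qed

\bigskip\noindent
We close with a question. The first step uses neither the Poincar\'e inequality nor the gradient estimate (\ref{gradient}). Does Theorem \ref{main} remain true without these two assumptions?

\end{document}
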